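\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\CC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\finish}{\hfill$\diamond$}
\DeclareMathOperator*{\esssup}{ess\,sup}

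\begin{document}
\title[On the Bellman system as a density]{On the Bellman system as a density:
a short proof of Bellman's principle with control-dependent information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bellman principle of Jacka and Vidmar, in its full
generality. The best expected payoff obtainable on an event is shown to be a
measure, whose density is the Bellman system. The principle then says only that
a supremum over fewer controls is smaller. The proof needs a strictly weaker
hypothesis than the original one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and overview of results}
Bellman's principle asserts that the conditional value of a control problem is a
supermartingale under every control, and a martingale under an optimal one. It
rests on the controller's freedom to act differently on events that she can tell
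apart. A toy problem shows how this freedom can be measured.

\begin{example}\label{ex:coin}
\emph{Calling a coin.} A fair coin is shown at time $1$, and a correct call earns
one unit. For an event $A$, let $w(A)$ be the largest expected payoff that can be
collected on $A$.

If the call may depend on the coin, then $w(\text{heads})=w(\text{tails})=1/2$
and $w(\Omega)=1$. So $w$ is additive, and the conditional value is constantly
$1$.

Suppose instead that only the two constant calls are admissible, both counting as
still available at time $1$. Then
$w(\text{heads})=w(\text{tails})=w(\Omega)=1/2$. Additivity fails, and so does
Bellman's principle: the conditional value rises from $1/2$ at time $0$ to $1$ at
time $1$. \finish
\end{example}

Jacka and Vidmar \cite{JV} set up an abstract framework in which the payoff, the
probability law, the filtration and the stopping times may all depend on the
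control. Their main result, \cite[Theorem~5.7]{JV}, is Bellman's principle in
this framework under a weak upwards lattice assumption. We reprove it, as
Theorem~\ref{thm:bellman}, by following the set function $w$ of
Example~\ref{ex:coin}. There are three steps.
\begin{enumerate}
\item The lattice assumption, applied to a single pair of controls, makes $w$
superadditive (Lemma~\ref{lem:super}).
\item A supremum of measures is countably subadditive. So $w$ is a measure, and
its density is the conditional value (Proposition~\ref{prop:density}).
\item As time passes, fewer controls remain available, so $w$ decreases. This is
the supermartingale inequality.
\end{enumerate}
No sequence of controls is selected or constructed, the lattice property is never
iterated, and no limit is taken under a conditional expectation. The one
substantial tool is the Radon--Nikodym theorem, which already underlies the
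conditional expectations in the statement.

Sections~\ref{sec:systems} and~\ref{sec:payoff} recall the framework and carry out
the second step. Section~\ref{sec:bellman} contains the theorem.
Section~\ref{sec:role}, which the proof does not need, shows that superadditivity
is strictly weaker than the lattice assumption, and that it is necessary along an
optimal control of finite value. The results of \cite[Section~7]{JV} on stopped
processes are independent of Bellman's principle, and we do not treat them.

\subsection{Literature overview}
Principles of optimality under lattice-type hypotheses go back to Rishel
\cite{Rishel}, Davis and Varaiya \cite{DV}, El Karoui \cite{EK} and Striebel
\cite{Striebel}. The crux is to interchange an essential supremum with an
expectation. For a family that is exactly directed upwards, one does this along an
increasing sequence from the family \cite[Proposition~VI-1-1]{Neveu}.

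In \cite{JV} the family is directed only after truncation and up to an error, so
such a sequence need not exist. The interchange is obtained in
\cite[Lemma~A.7]{JV}, which extends \cite[Theorem~A2]{Striebel}. Its proof reduces
to truncated families, extracts a countable subfamily, builds a second sequence
recursively with summable errors, and finishes with a conditional Fatou lemma
\cite[Lemma~A.6]{JV}. The result is then transferred to the control setting in
\cite[Theorem~5.6]{JV}. Proposition~\ref{prop:density} and Lemma~\ref{lem:super}
replace all three of these statements. The remaining deductions are routine, and
that of (B5) below is the same as in \cite{JV}.

Giner \cite{Giner}, and Chancelier, De Lara and Tran \cite{CDT}, characterize the
unconditional interchange by a condition on all finite subfamilies. The proof in
\cite{CDT} also passes through a countable subfamily. To use that criterion here,
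one would first verify it by iterating the lattice property.

The measure-theoretic idea that we use is not new. It is classical that a directed
supremum of measures is a measure. Regarding an optimal value as a function of a
set, and proving that this function is a measure, is the localization method of
the calculus of variations \cite{DalMaso}. In particular,
Proposition~\ref{prop:density} is a close relative of the lemma on the supremum of
a countable family of measures \cite[Lemma~15.2]{Braides}. Our contribution is to
observe that the weak lattice assumption gives at once the superadditivity that
this method needs. We do not know of an earlier proof of Bellman's principle along
these lines.

\subsection{A convention}
The theorem of \cite{JV} has two versions, for raw and for completed filtrations.
One proof covers both. As in \cite{JV}, words in \{braces\} belong to the completed
version only.

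\subsection{Some general notation}
Random variables take values in $[-\infty,\infty]$, and
$\EE[X;A]:=\EE[X\one_A]$. If $X^-$ is integrable, then $A\mapsto\EE[X;A]$ is
countably additive with values in $(-\infty,\infty]$. The essential supremum of a
family is its least upper bound for the a.s.\ order. A set function $w$ on a
$\sigma$-field, with values in $(-\infty,\infty]$, is \emph{superadditive} if
\[
w(A\cup B)\geq w(A)+w(B)\quad\text{whenever }A\cap B=\emptyset .
\]
Two textbook facts are recorded in Appendix~\ref{app}.

\section{Stochastic control systems}\label{sec:systems}
The following definitions are condensed from \cite[Section~3]{JV}.

\begin{definition}[Stochastic control system]
Fix a time set, $\mathbb N_0$ or $[0,\infty)$, a sample space $\Omega$ and a set
$\CC$ of controls. Each $c\in\CC$ carries:
\begin{enumerate}[(i)]
\item a \{complete\} probability $\PP^c$, with expectation $\EE^c$, whose domain
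includes a \{$\PP^c$-complete\} $\sigma$-field $\cF^c$;
\item an $\cF^c$-measurable payoff $J(c)$ with $\EE^cJ(c)^-<\infty$;
\item a filtration $\cG^c$ with $\cG^c_\infty:=\bigvee_t\cG^c_t\subset\cF^c$, such
that $\cG^c_0$ is $\PP^c$-trivial \{and contains the $\PP^c$-null sets\}.
\end{enumerate}
Neither $\cG^c_0$ nor the restriction of $\PP^c$ to it depends on $c$. We put
$v:=\sup_{c\in\CC}\EE^cJ(c)$, and call $c$ \textbf{optimal} if $\EE^cJ(c)=v$.
\end{definition}

\begin{definition}[Control times and dynamics]\label{def:dyn}
A \textbf{control time} is a family $\cS=(\cS^c)_{c\in\CC}$ in which each $\cS^c$
is a $\cG^c$-stopping time. We abbreviate $\cG(c,\cS):=\cG^c_{\cS^c}$.

We are given a collection $\bG$ of control times containing the constants $0$ and
$\infty$. For each $\cS\in\bG$ we are given a partition of $\CC$, and
$\cD(c,\cS)$ denotes the class containing $c$ (the controls that agree with $c$ up
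to $\cS$). Write
\[
\cS\preceq_c\cT\quad\text{if}\quad
\cS^d\leq\cT^d\ \{\PP^d\text{-a.s.}\}\text{ for every }d\in\cD(c,\cT).
\]
We require, for all $c\in\CC$ and $\cS,\cT\in\bG$:
\begin{enumerate}[(D1)]
\item $\cD(c,0)=\CC$ and $\cD(c,\infty)=\{c\}$;
\item if $\cS\preceq_c\cT$, then $\cD(c,\cT)\subset\cD(c,\cS)$;
\item if $d\in\cD(c,\cS)$, then $\cG(d,\cS)=\cG(c,\cS)$, and $\PP^d$ coincides with
$\PP^c$ on this $\sigma$-field.
\end{enumerate}
\end{definition}

\begin{remark}
Every coherent control system of \cite{JV} with $\{0,\infty\}\subset\bG$, which is
the setting of \cite[Theorem~5.7]{JV}, has these properties. The other axioms of
\cite{JV} are not needed. Note that $0\preceq_c\cT$ always holds. Also,
$\cS\preceq_c\cT$ gives $\cS^c\leq\cT^c$ \{a.s.\}, and hence
$\cG(c,\cS)\subset\cG(c,\cT)$.
\end{remark}

\section{The conditional payoff and the Bellman system}\label{sec:payoff}

\begin{definition}[Conditional payoff and Bellman system]
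For $c\in\CC$ and $\cS\in\bG$, let
\[
J(c,\cS):=\EE^c[J(c)\mid\cG(c,\cS)],\qquad
V(c,\cS):=\esssup_{d\in\cD(c,\cS)}J(d,\cS).
\]
The essential supremum is taken on $(\Omega,\cG(c,\cS),\PP^c)$, where by (D3) all
the $J(d,\cS)$ are defined and have integrable negative parts. The family $V$ is
the \textbf{Bellman system}. The control $c$ is \textbf{conditionally optimal} at
$\cS$ if $V(c,\cS)=J(c,\cS)$ $\PP^c$-a.s.
\end{definition}

By (D1) and the triviality of $\cG^c_0$, we have $\PP^c$-a.s.
\begin{equation}\label{eq:ends}
J(c,0)=\EE^cJ(c),\qquad V(c,0)=v,\qquad V(c,\infty)=J(c,\infty).
\end{equation}

\begin{definition}[Value of an event]
For $A\in\cG(c,\cS)$, let
\begin{equation}\label{eq:w}
w_{c,\cS}(A):=\sup_{d\in\cD(c,\cS)}\EE^d[J(d);A]
=\sup_{d\in\cD(c,\cS)}\EE^c[J(d,\cS);A].
\end{equation}
\end{definition}
The two suprema agree term by term, by (D3) and the definition of $J(d,\cS)$.

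\begin{proposition}[The Bellman system is a density]\label{prop:density}
If $w_{c,\cS}$ is superadditive, then
\begin{equation}\label{eq:density}
\EE^c[V(c,\cS);A]=w_{c,\cS}(A)\quad\text{for all }A\in\cG(c,\cS).
\end{equation}
\end{proposition}

\begin{proof}
Work on $(\Omega,\cG(c,\cS),\PP^c)$, and write $X_d=J(d,\cS)$, so that
$w(A):=w_{c,\cS}(A)=\sup_d\EE[X_d;A]$. Adding the integrable variable $X_c^-$ to
every $X_d$ affects neither the hypothesis nor the conclusion. So we may assume
that $X_c\geq0$, and hence $w\geq0$.

Let $A$ be the disjoint union of $A_1,A_2,\dots$. Superadditivity and $w\geq0$
give $w(A)\geq\sum_{n\leq N}w(A_n)$ for every $N$. On the other hand,
$\EE[X_d;A]=\sum_n\EE[X_d;A_n]\leq\sum_nw(A_n)$ for every $d$. Thus $w$ is a
measure. It vanishes on null sets, so by Theorem~\ref{thm:RN} it has a density
$Z$.

For any $Y$ with integrable negative part, Lemma~\ref{lem:compare} gives
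\[
Y\geq X_d\text{ a.s.\ for all }d
\iff \EE[Y;A]\geq w(A)\text{ for all }A
\iff Y\geq Z\text{ a.s.}
\]
Every upper bound of the $X_d$ has an integrable negative part, and so does $Z$.
Hence $Z$ is their least upper bound, that is, $Z=V(c,\cS)$ a.s.
\end{proof}

\section{Bellman's principle}\label{sec:bellman}

\begin{definition}[Supermartingale system]\label{def:system}
A family $(X(c,\cS))_{c\in\CC,\cS\in\bG}$ is a
$(\CC,\bG)$-\textbf{supermartingale system} if, for all $c$, $\cS$ and $\cT$:
\begin{enumerate}[(i)]
\item $X(c,\cS)$ is $\cG(c,\cS)$-measurable;
\item $X(c,\cS)=X(d,\cS)$, $\PP^c$-a.s.\ and $\PP^d$-a.s., when $d\in\cD(c,\cS)$;
\item $\EE^cX(c,\cS)^-<\infty$;
\item $\EE^c[X(c,\cT)\mid\cG(c,\cS)]\leq X(c,\cS)$, $\PP^c$-a.s., when
$\cS\preceq_c\cT$.
\end{enumerate}
\end{definition}

The hypothesis of Jacka and Vidmar, \cite[Assumption~5.3]{JV}, is the following.

\begin{assumption}[Weak upwards lattice property]\label{ass:lattice}
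Given $c\in\CC$, $\cS\in\bG$, $d,d'\in\cD(c,\cS)$ and $\epsilon,M\in(0,\infty)$,
some $d''\in\cD(c,\cS)$ satisfies
\[
J(d'',\cS)\geq(M\land J(d,\cS))\lor(M\land J(d',\cS))-\epsilon
\quad\PP^c\text{-a.s.}
\]
\end{assumption}

\begin{lemma}\label{lem:super}
Under Assumption~\ref{ass:lattice}, every $w_{c,\cS}$ is superadditive.
\end{lemma}

\begin{proof}
Let $A,B\in\cG(c,\cS)$ be disjoint. With $d,d',\epsilon,M$ and $d''$ as in the
assumption,
\begin{align*}
w_{c,\cS}(A\cup B)&\geq\EE^c[J(d'',\cS);A\cup B]\\
&\geq\EE^c[M\land J(d,\cS);A]+\EE^c[M\land J(d',\cS);B]-\epsilon .
\end{align*}
Let $\epsilon\downarrow0$ and $M\uparrow\infty$, using monotone convergence (the
negative parts are integrable). Then take the suprema over $d$ and over $d'$.
\end{proof}

\begin{theorem}[Bellman's principle; {\cite[Theorem~5.7]{JV}}]\label{thm:bellman}
Suppose that Assumption~\ref{ass:lattice} holds, or merely that every $w_{c,\cS}$
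is superadditive. Let $c^*\in\CC$, and write $\EE^*$ for $\EE^{c^*}$.
\begin{enumerate}[(B1)]
\item $V$ is a $(\CC,\bG)$-supermartingale system.
\item If $c^*$ is optimal, then $\EE^*V(c^*,\cT)=v$ for every $\cT\in\bG$.
\item If $c^*$ is optimal and $\EE^*J(c^*)<\infty$, then each $V(c^*,\cT)$ is
$\cG(c^*,\cT)$-measurable and $\PP^{c^*}$-integrable, and
\[
\EE^*[V(c^*,\cT)\mid\cG(c^*,\cS)]=V(c^*,\cS)\quad\PP^{c^*}\text{-a.s.\ when }
\cS\preceq_{c^*}\cT .
\]
\item If $\EE^*J(c^*)<\infty$ and $c^*$ is conditionally optimal at $\cS$, then it
is conditionally optimal at every $\cT$ with $\cS\preceq_{c^*}\cT$. An optimal
control is conditionally optimal at $0$, and so, if its expected payoff is finite,
at every member of $\bG$.
\end{enumerate}
The last assertion needs neither the lattice assumption nor superadditivity.
\begin{enumerate}[(B1),start=5]
\item Let $(\cS_n)_{n\geq0}$ be a sequence in $\bG$ with $\cS_0=0$. Suppose that,
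under $\PP^{c^*}$, the variables $V(c^*,\cS_n)$ have the same expectation, are
uniformly integrable, and converge in probability to $V(c^*,\infty)$. Then $c^*$ is
optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
For (B1)--(B4), Lemma~\ref{lem:super} and Proposition~\ref{prop:density} show that
\eqref{eq:density} holds for all $c$ and $\cS$.

(B1). Properties (i)--(iii) of Definition~\ref{def:system} follow from the
definition of $V$, from (D3), and from $V(c,\cS)\geq J(c,\cS)$, respectively. Let
$\cS\preceq_c\cT$ and $A\in\cG(c,\cS)\subset\cG(c,\cT)$. By (D2), the first
supremum in \eqref{eq:w} is taken over fewer controls at $\cT$ than at $\cS$, so
\[
\EE^c[V(c,\cT);A]=w_{c,\cT}(A)\leq w_{c,\cS}(A)=\EE^c[V(c,\cS);A].
\]
By Lemma~\ref{lem:compare}, this is property (iv).

(B2). Taking $A=\Omega$ in \eqref{eq:density} gives
\begin{equation}\label{eq:mean}
\EE^*V(c^*,\cT)=\sup_{d\in\cD(c^*,\cT)}\EE^dJ(d).
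\end{equation}
If $c^*$ is optimal, the right-hand side is $v$, because $c^*\in\cD(c^*,\cT)$.

(B4). Let $\EE^*J(c^*)<\infty$. Since $V(c^*,\cT)\geq J(c^*,\cT)$ and the latter is
integrable, the two are a.s.\ equal exactly when their means are equal. By
\eqref{eq:mean}, then, $c^*$ is conditionally optimal at $\cT$ if and only if it
maximizes the expected payoff over $\cD(c^*,\cT)$. If it does so over
$\cD(c^*,\cS)$, it does so over the subset $\cD(c^*,\cT)$. The claim about time $0$
is immediate from \eqref{eq:ends}, and $0\preceq_{c^*}\cT$ for every $\cT$.

(B3). By (B4), $V(c^*,\cT)=\EE^*[J(c^*)\mid\cG(c^*,\cT)]$ for every $\cT$, with
$J(c^*)$ integrable. Apply the tower property.

(B5). The convergence holds in $L^1(\PP^{c^*})$, so by \eqref{eq:ends}
\[
v=\EE^*V(c^*,\cS_0)=\lim_n\EE^*V(c^*,\cS_n)=\EE^*V(c^*,\infty)=\EE^*J(c^*).
\qedhere
\]
\end{proof}

\section{The role of superadditivity}\label{sec:role}
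Superadditivity is strictly weaker than Assumption~\ref{ass:lattice}.

\begin{example}
\emph{Avoiding a random integer.} Let $\Omega=\CC=\{1,2,\dots\}$. For every $c$,
take $\cF^c=2^\Omega$, $\PP^c(\{n\})=2^{-n}$ and $J(c)=-\one_{\{c\}}$. Time is
discrete, $\cG^c_0$ is trivial, and $\cG^c_t=2^\Omega$ for $t\geq1$. Let
$\bG=\{0,1,\infty\}$, with $\cD(c,0)=\cD(c,1)=\CC$ and $\cD(c,\infty)=\{c\}$.

Then $w_{c,1}(A)=\sup_d\,(-2^{-d}\one_A(d))=0$ for every $A$. The set functions
$w_{c,0}$ and $w_{c,\infty}$ are additive too, the first because its $\sigma$-field
is trivial and the second because its class is a singleton. So
Theorem~\ref{thm:bellman} applies.

However, $J(1,1)\lor J(2,1)=0$, while every $J(d,1)$ equals $-1$ with positive
probability. Thus Assumption~\ref{ass:lattice} fails for $\epsilon=1/2$. \finish
\end{example}

Along an optimal control of finite value, the hypothesis cannot be weakened
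further. This bears on the question, raised in \cite[Remark~5.5(ii)]{JV}, of what
exactly Bellman's principle requires.

\begin{proposition}
Let $c^*$ be optimal, $v<\infty$ and $\cT\in\bG$. Then $\EE^*V(c^*,\cT)=v$ if and
only if $w_{c^*,\cT}$ is superadditive.
\end{proposition}

\begin{proof}
Sufficiency is Proposition~\ref{prop:density} with $A=\Omega$. Conversely, suppose
that $\EE^*V(c^*,\cT)=v$. Then $V(c^*,\cT)\geq J(c^*,\cT)$ and both have the same
finite mean, so they are a.s.\ equal. Hence equality holds throughout in
\[
\EE^*[J(c^*,\cT);A]\leq w_{c^*,\cT}(A)\leq\EE^*[V(c^*,\cT);A],
\qquad A\in\cG(c^*,\cT),
\]
and $w_{c^*,\cT}$ is additive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ash}
R.~B. Ash and C.~A. Dol\'eans-Dade.
\newblock {\em Probability and Measure Theory}.
\newblock Academic Press, second edition, 2000.

\bibitem{Braides}
A.~Braides.
\newblock {\em $\Gamma$-Convergence for Beginners}.
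\newblock Oxford University Press, 2002.

\bibitem{CDT}
J.-P. Chancelier, M.~De~Lara, and B.~Tran.
\newblock Minimization interchange theorem on posets.
\newblock arXiv:2107.05903.

\bibitem{DalMaso}
G.~Dal~Maso.
\newblock {\em An Introduction to $\Gamma$-Convergence}.
\newblock Birkh\"auser, 1993.

\bibitem{DV}
M.~H.~A. Davis and P.~Varaiya.
\newblock Dynamic programming conditions for partially observable stochastic
systems.
\newblock {\em SIAM Journal on Control}, 11(2):226--261, 1973.

\bibitem{EK}
N.~El~Karoui.
\newblock Les aspects probabilistes du contr\^ole stochastique.
\newblock In {\em \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour IX-1979},
Lecture Notes in Mathematics 876, pages 73--238. Springer, 1981.

\bibitem{Giner}
E.~Giner.
\newblock Necessary and sufficient conditions for the interchange between infimum
and the symbol of integration.
\newblock {\em Set-Valued and Variational Analysis}, 17:321--357, 2009.

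\bibitem{JV}
S.~Jacka and M.~Vidmar.
\newblock On the informational structure in optimal dynamic stochastic control.
\newblock arXiv:1503.02375.

\bibitem{Neveu}
J.~Neveu.
\newblock {\em Discrete-Parameter Martingales}.
\newblock North-Holland, 1975.

\bibitem{Rishel}
R.~Rishel.
\newblock Necessary and sufficient dynamic programming conditions for continuous
time stochastic optimal control.
\newblock {\em SIAM Journal on Control}, 8(4):559--571, 1970.

\bibitem{Striebel}
C.~Striebel.
\newblock Martingale conditions for the optimal control of continuous time
stochastic systems.
\newblock {\em Stochastic Processes and their Applications}, 18(2):329--347, 1984.

\end{thebibliography}

\appendix
\section{Two standard facts}\label{app}
Here $(\Omega,\cA,\PP)$ is any probability space.

\begin{lemma}[Comparison]\label{lem:compare}
Let $X$ and $Y$ be $\cA$-measurable with integrable negative parts. Then $X\leq Y$
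a.s.\ if and only if $\EE[X;A]\leq\EE[Y;A]$ for all $A\in\cA$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, take rationals $q<r$ and
$A=\{Y\leq q,\ X\geq r\}$. Then $r\PP(A)\leq\EE[X;A]\leq\EE[Y;A]\leq q\PP(A)$, so
$A$ is null. These countably many sets cover $\{Y<X\}$.
\end{proof}

\begin{theorem}[Radon--Nikodym; {\cite[Theorem~2.2.1]{Ash}}]\label{thm:RN}
Let $w:\cA\to[0,\infty]$ be a measure, not necessarily $\sigma$-finite, that
vanishes on the $\PP$-null sets. Then there is an $\cA$-measurable
$Z:\Omega\to[0,\infty]$ with $w(A)=\EE[Z;A]$ for all $A\in\cA$.
\end{theorem}

This is the form of the theorem that yields the conditional expectation of a
nonnegative, possibly non-integrable, random variable such as $J(c)^+$.

\end{document}
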